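\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BA}{\mathcal{BA}}
\newcommand{\Tits}{\mathcal{T}}

\title{A short proof of codimension-one vanishing for $\SL_n\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church and Putman proved that the cohomology of $\SL_n\Z$ and $\GL_n\Z$ with coefficients in a rational representation vanishes in degree $\binom n2-1$ once $n$ is large compared with the highest weight. We give a short proof with the same range. Its main step, Bykovskii's presentation of the Steinberg module, comes down to the identity $\partial^2=0$ and an estimate for $2\times2$ determinants. A separate short argument shows that the complex of partial augmented frames is Cohen--Macaulay.
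\end{abstract}

\section{Introduction}

By work of Borel--Serre \cite{BS}, the groups $\SL_n\Z$ and $\GL_n\Z$ have virtual cohomological dimension $\binom n2$. Their rational cohomology stops short of this bound. Lee--Szczarba \cite{LS} showed that it vanishes in degree $\binom n2$ for $n\geq2$, and Church--Putman \cite{CP} dealt with the next degree down, allowing twisted coefficients.

The purpose of this paper is to give a simple proof of the main theorem of \cite{CP}. Given integers $\lambda_1\geq\cdots\geq\lambda_n$, write $V_\lambda$ for the irreducible rational representation of $\GL_n\Q$ of highest weight $\lambda$, and put $\|\lambda\|=\sum_i(\lambda_i-\lambda_n)$.

\begin{maintheorem}[{\bf Church--Putman}]\label{thm:A}
If $n\geq3+\|\lambda\|$, then
\[\HH^{\binom n2-1}(\SL_n\Z;V_\lambda)=\HH^{\binom n2-1}(\GL_n\Z;V_\lambda)=0.\]
For trivial coefficients $\Q$, this applies to every $n\geq3$.
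\end{maintheorem}

\begin{remark}
For trivial coefficients, Deng \cite{Deng} has recently used automorphic forms to prove the Church--Farb--Putman conjecture, which gives vanishing in every codimension less than $n-1$. His theorem does not cover nontrivial $V_\lambda$.
\end{remark}

\paragraph{The Steinberg module and duality.}
Let $\Tits_n$ be the Tits building, the realization of the poset of proper nonzero subspaces of $\Q^n$. The \emph{Steinberg module} is $\St_n=\RH_{n-2}(\Tits_n;\Z)$. Borel--Serre duality \cite[\S11.4]{BS} gives, for every $\Q[\SL_n\Z]$-module $U$, an isomorphism
\begin{equation}\label{eq:duality}
\HH^{\binom n2-i}(\SL_n\Z;U)\cong\HH_i(\SL_n\Z;\St_n\otimes U).
\end{equation}
This is the only deep result that we quote.

\paragraph{Presenting $\St_n$.}
To control the right side of \eqref{eq:duality} for $i=1$, one needs generators and relations for $\St_n$. The difficulty in Theorem~\ref{thm:A} lies in the following theorem from \cite{Byk}.

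\begin{maintheorem}[{\bf Bykovskii}]\label{thm:B}
For $n\geq2$, the module $\St_n$ is $\GL_n\Z$-equivariantly isomorphic to the abelian group with a generator $[v_1,\ldots,v_n]$ for each ordered basis of $\Z^n$ and the following relations.
\begin{enumerate}
\item[\rm R1.] $[v_1,v_2,v_3,\ldots,v_n]=[v_1,v_1+v_2,v_3,\ldots,v_n]+[v_1+v_2,v_2,v_3,\ldots,v_n]$.
\item[\rm R2.] Negating an entry does not change a generator.
\item[\rm R3.] Permuting the entries multiplies a generator by the sign of the permutation.
\end{enumerate}
\end{maintheorem}

\paragraph{Earlier proofs of Theorem~\ref{thm:B}.}
Ash--Rudolph \cite{AR} proved that these symbols generate. Their algorithm takes a symbol of determinant $D>1$, chooses an auxiliary vector, and rewrites the symbol as a sum of symbols of smaller determinant. Bykovskii obtained the relations by analyzing how the output depends on the choices. Church--Putman deduced the presentation from Theorem~\ref{thm:C} below, whose proof fills more than half of their paper.

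The simplest earlier proof that we know is due to Charlton--Radchenko--Rudenko \cite[Theorem~49]{CRR}, and is inspired by Milnor's work on the $K$-theory of fields \cite{Milnor}. An argument on Milnor's pattern is an induction on the rank. It requires residue maps to the Steinberg modules of quotient lattices, a decomposition of $\St_n$ by residues, and a filtration by height, on whose graded pieces one must construct inverses to the residue maps.

\paragraph{Our proof of Theorem~\ref{thm:B}.}
We need none of these constructions, and we work in a single lattice. Over any field, the Steinberg module has a presentation with a generator for every $n$ lines and a relation $\partial\sigma=0$ for every list $\sigma$ of $n+1$ lines \cite{LS}. One step of the Ash--Rudolph algorithm replaces a generator $\beta$ by the cone on $\partial\beta$ with apex the auxiliary vector. The key observation is that \emph{one auxiliary vector works for all the terms of a relation at once}. With this choice, the algorithm turns $\partial\sigma$ into the cone on $\partial\partial\sigma$, which is zero. The vector exists because two numbers in $[0,1)$ differ by less than $1$.

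The plan of studying the choices in the algorithm is Bykovskii's. (We rely on the account of his proof in \cite{CP}, and have not compared our estimates with his.) Measuring a relation by its largest determinant is familiar from Gunnells's work on Hecke operators \cite{Gunnells}. The symmetry argument that leads from Theorem~\ref{thm:B} to Theorem~\ref{thm:A} is that of \cite[\S3]{CP}, with a short exact sequence in place of their flat resolution.

\paragraph{Partial augmented frames.}
Although we have no need of it for Theorem~\ref{thm:A}, we also give a short proof of the remaining main result of \cite{CP}.

\begin{definition}
Let $L$ be a free abelian group of finite rank. A \emph{line} in $L$ is a primitive vector up to sign; we denote it by either of its representatives. A \emph{partial frame} is a set of lines $\{v_1,\ldots,v_p\}$ that is part of a basis of $L$. The partial frames are the simplices of a complex $\B(L)$. The complex $\BA(L)$ is obtained by adding the \emph{augmented} simplices $\{v_1+v_2,v_1,\ldots,v_p\}$, where $p\geq2$ and the vectors $v_1,\ldots,v_p$ are part of a basis.
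\end{definition}

\begin{maintheorem}[{\bf Church--Putman}]\label{thm:C}
For $n\geq2$, the complex $\BA(\Z^n)$ is Cohen--Macaulay of dimension $n$. That is, the link of each simplex with $m\geq0$ vertices is $(n-m)$-dimensional and $(n-m-1)$-connected.
\end{maintheorem}

Here the link of the empty simplex is the whole complex. Our proof adds the vertices one at a time, in any order compatible with the absolute value of one coordinate. This replaces both the subdivision and retraction of \cite[\S4.4]{CP} and the four rounds of homotopies in \cite[\S4.5]{CP}.

\paragraph{Outline.}
Theorem~\ref{thm:B} is proved in \S\ref{sec:B} and Theorem~\ref{thm:A} in \S\ref{sec:A}. The proof of Theorem~\ref{thm:C}, in \S\ref{sec:C}, is independent of those sections.

\section{Presenting the Steinberg module}\label{sec:B}

Fix $n\geq2$. We recall the presentation of $\St_n$ by rational symbols in \S\ref{sec:rational}, prove the determinant estimate in \S\ref{sec:short}, and deduce Theorem~\ref{thm:B} in \S\ref{sec:proofB}.

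\subsection{The rational presentation}\label{sec:rational}

Let $\Delta$ be the simplicial complex of all finite sets of lines in $\Z^n$. Its augmented chain complex is the exterior algebra on the free abelian group generated by the lines. We write $[v_1,\ldots,v_p]$ for the product of the lines $v_1,\ldots,v_p$ and call it a \emph{$p$-symbol}. The boundary map satisfies $\partial^2=0$ and
\begin{equation}\label{eq:cone}
\partial([w]x)=x-[w]\partial x
\end{equation}
for every line $w$ and every chain $x$.

For $p\geq n$, the \emph{size} of a $p$-symbol is the largest absolute value of the determinant of $n$ of its entries. For $1\leq D\leq\infty$, define $M_D=P_D/K_D$, where
\begin{itemize}
\item $P_D$ is spanned by the $n$-symbols of size at most $D$, and
\item $K_D$ is spanned by the $n$-symbols of size $0$ and the boundaries of the $(n+1)$-symbols of size at most $D$.
\end{itemize}
Thus $M_\infty$ is the direct limit of the $\GL_n\Z$-modules $M_1\to M_2\to\cdots$. The following lemma is a form of \cite[Theorem~3.1]{LS}; see also \cite{AGM}.

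\begin{lemma}\label{lem:rational}
There is an isomorphism of $\GL_n\Z$-modules $M_\infty\cong\St_n$.
\end{lemma}

\begin{proof}
Let $\Delta'\subset\Delta$ consist of the sets that do not span $\Q^n$. It contains the $(n-2)$-skeleton of the contractible complex $\Delta$, so
\[M_\infty=\HH_{n-1}(\Delta,\Delta')\cong\RH_{n-2}(\Delta').\]
Taking spans gives an equivariant map from the poset of simplices of $\Delta'$ to the poset of proper nonzero subspaces of $\Q^n$. Quillen's fiber lemma \cite[Proposition~1.6]{Quillen} says that a poset map $\phi$ is a homotopy equivalence if each fiber $\{\sigma\mid\phi(\sigma)\leq W\}$ is contractible. Here the fiber is the poset of all nonempty finite sets of lines in $W$, which is contractible. Hence $\Delta'\simeq\Tits_n$.
\end{proof}

\subsection{Short vectors}\label{sec:short}

Fix an integer $D\geq2$. Call a primitive vector $w$ \emph{short} for a list of vectors if
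\[|\det(w,x_1,\ldots,x_{n-1})|<D\quad\text{for all $x_1,\ldots,x_{n-1}$ in the list.}\]
Such a vector is also short for every sublist.

\begin{lemma}\label{lem:short}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Every $(n+1)$-symbol of size $D$ has a short vector.
\item[\rm(b)] Every $n$-symbol $[v_1,\ldots,v_n]$ of size $D$ has a short vector $u$ that remains short for $(v_0,v_1,\ldots,v_n)$ whenever $v_0$ is short for $(v_1,\ldots,v_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), label the entries $v_0,\ldots,v_n$ so that $|\det(v_1,\ldots,v_n)|=D$. In either part, write $v_0=\sum_{i=1}^n t_iv_i$. The determinants formed from a vector $u=\sum_{i=1}^n s_iv_i$ and $n-1$ of the vectors $v_0,\ldots,v_n$ are
\[\pm Ds_i\qquad\text{and}\qquad\pm D(s_it_j-s_jt_i).\]
Since $D\geq2$, some vector of $\Z^n$ lies outside the lattice spanned by $v_1,\ldots,v_n$. Subtract integer multiples of these vectors from it, and divide the result by the greatest common divisor of its entries. In this way we can obtain a primitive $u$ with all $s_i\in[0,1)$, and also a primitive $u$ with all $|s_i|\leq\frac12$.

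For (a), Cramer's rule gives $|t_i|\leq1$. Choose the signs of the $v_i$ so that $t_i\in[0,1]$, and then take $u$ with all $s_i\in[0,1)$. Both $s_it_j$ and $s_jt_i$ lie in $[0,1)$, so $|s_it_j-s_jt_i|<1$.

For (b), take $u$ with all $|s_i|\leq\frac12$, a choice that does not involve $v_0$. If $v_0$ is short, then all $|t_i|<1$, so again $|s_it_j-s_jt_i|<1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}\label{sec:proofB}

By Lemma~\ref{lem:rational}, the theorem follows from the two steps below.

\begin{step}
For every integer $D\geq2$, the map $M_{D-1}\to M_D$ is an isomorphism.
\end{step}

Let $\beta$ be an $n$-symbol of size at most $D$ and let $w$ be short for $\beta$. Then $[w]\partial\beta$ lies in $P_{D-1}$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:reduce}
\beta-[w]\partial\beta=\partial([w]\beta)\in K_D.
\end{equation}
Every $\beta$ of size $D$ has a short vector, so the map is surjective.

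To construct a left inverse, define $f\colon P_D\to M_{D-1}$ on a basis of $n$-symbols as follows. If $\beta$ has size less than $D$, set $f(\beta)=\beta$. If $\beta$ has size $D$, choose $u$ as in Lemma~\ref{lem:short}(b) and set $f(\beta)=[u]\partial\beta$. We claim that in both cases
\begin{equation}\label{eq:any}
f(\beta)=[w]\partial\beta\quad\text{in $M_{D-1}$, for every $w$ that is short for $\beta$.}
\end{equation}
In the first case $[w]\beta$ has size less than $D$, so the element \eqref{eq:reduce} lies in $K_{D-1}$. In the second case, two applications of \eqref{eq:cone} give
\[[w]\partial\beta-[u]\partial\beta=\partial\big([u,w]\partial\beta\big).\]
Each term of $[u,w]\partial\beta$ consists of $u$, $w$ and $n-1$ entries of $\beta$. Its determinants involving $u$ are less than $D$ in absolute value by the choice of $u$, and so is the remaining one because $w$ is short. The right side therefore lies in $K_{D-1}$, which proves \eqref{eq:any}.

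Clearly $f$ kills $K_{D-1}$. The other generators of $K_D$ are the boundaries of $(n+1)$-symbols $\sigma$ of size exactly $D$. By Lemma~\ref{lem:short}(a), such a $\sigma$ has a short vector $w$. This vector is short for every term of $\partial\sigma$, so \eqref{eq:any} gives
\[f(\partial\sigma)=[w]\partial\partial\sigma=0.\]
Thus $f$ descends to a left inverse $M_D\to M_{D-1}$.

\begin{step}
The group $M_1$ has the presentation in Theorem~\ref{thm:B}.
\end{step}

This reduction is known (see \cite[\S3.4]{Xu}). Let $I$ be the quotient of $P_1$ by the symbols of size $0$. It is the group generated by the ordered bases of $\Z^n$ subject to R2 and R3, and $M_1$ is the quotient of $I$ by the boundaries of the $(n+1)$-symbols of size $1$. By Cramer's rule, every nonzero such symbol is, up to sign,
\[\sigma=[v_0,v_1,\ldots,v_n]\quad\text{with }v_0=v_1+\cdots+v_k,\]
where $v_1,\ldots,v_n$ is a basis and $2\leq k\leq n$. Say that $\sigma$ has \emph{type} $k$. In type $2$, the relation $\partial\sigma=0$ is R1.

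For $k\geq3$, put $w=v_1+v_2$, so that $\partial\sigma=\partial([w]\partial\sigma)$ by \eqref{eq:cone}. The term of $[w]\partial\sigma$ that omits $v_i$ has type $k-1$ if $i\in\{1,2\}$, has type $2$ if $i=0$ or $3\leq i\leq k$, and has size $0$ if $i>k$. By induction on $k$, all the relations follow from R1.\qed

\section{The vanishing theorem}\label{sec:A}

In this section we deduce Theorem~\ref{thm:A}. Put $\Gamma=\SL_n\Z$, $k=\|\lambda\|$ and $U=(\Q^n)^{\otimes k}$, and assume $n\geq k+3$.

By the transfer, $\HH^*(\GL_n\Z;V_\lambda)$ injects into $\HH^*(\Gamma;V_\lambda)$. Up to a power of the determinant, $V_\lambda$ is the representation associated with the partition $(\lambda_1-\lambda_n,\ldots,\lambda_{n-1}-\lambda_n)$ of $k$. Schur--Weyl duality therefore makes it a direct summand of $U$ as a $\Gamma$-module. In view of \eqref{eq:duality}, it suffices to prove that $\HH_1(\Gamma;\St_n\otimes U)=0$.

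Let $I$ be as in Step 2. Theorem~\ref{thm:B} says that $\St_n=I/N$, where $N$ is spanned by the elements $\partial\sigma$ with
\[\sigma=[v_1+v_2,v_1,\ldots,v_n]\quad\text{for a basis $v_1,\ldots,v_n$ of $\Z^n$.}\]
Since tensoring with $U$ is exact, there is an exact sequence
\[\HH_1(\Gamma;I\otimes U)\longrightarrow\HH_1(\Gamma;\St_n\otimes U)\longrightarrow(N\otimes U)_\Gamma.\]
We show that both ends vanish.

\paragraph{The left end.}
The module $I\otimes U$ is a direct sum of copies of $U$ indexed by the frames of $\Z^n$, that is, by bases up to order and signs. The group $\Gamma$ permutes the frames transitively, with finite stabilizer $G$. So $I\otimes U$ is induced from a $\Q[G]$-module, and Shapiro's lemma gives $\HH_1(\Gamma;I\otimes U)=0$.

\paragraph{The right end.}
The vector space $N\otimes U$ is spanned by the elements $\partial\sigma\otimes x$, where $\sigma$ is as above and $x=v_{i_1}\otimes\cdots\otimes v_{i_k}$ is formed from the same basis. As $n\geq k+3$, there are three indices $a<b<c$ that do not occur in $x$. Either $(a,b)=(1,2)$ or $b\geq3$. Let $g$ exchange $v_1$ and $v_2$ in the first case, exchange $v_b$ and $v_c$ in the second, and in both cases then negate $v_c$. It fixes the other basis vectors.

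Then $g$ has determinant $1$ and fixes $x$. It also fixes $v_1+v_2$ and transposes two of the lines $v_1,\ldots,v_n$, so $g\sigma=-\sigma$. Hence $\partial\sigma\otimes x$ equals its own negative in the $\Q$-vector space $(N\otimes U)_\Gamma$. This space is therefore zero, and Theorem~\ref{thm:A} is proved.\qed

\section{The complex of partial augmented frames}\label{sec:C}

This section proves Theorem~\ref{thm:C}. We order the vertices in \S\ref{sec:order}, treat partial frames in \S\ref{sec:frames}, study links of vertices in \S\ref{sec:links}, and conclude in \S\ref{sec:proofC}.

Division with remainder in one coordinate is the method of Maazen \cite{Maazen} and of \cite{CP}. Conditions like (i) and (ii) below were isolated for the Gaussian and Eisenstein integers by Kupers--Miller--Patzt--Wilson \cite[\S2]{KMPW}. Our passage to a quotient lattice is a topological counterpart of the residue method of \cite{Milnor,CRR}.

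Let $L$ have rank $n$. Write $A_\sigma$ and $B_\sigma$ for the links of a possibly empty simplex $\sigma$ in $\BA(L)$ and $\B(L)$. Every space is $(-2)$-connected, and $(-1)$-connected means nonempty. A \emph{triangle} is an augmented simplex $\{x,y,x+y\}$. An augmented simplex $\sigma$ contains exactly one triangle, its minimal dependent subset. Deleting any line of that triangle leaves a partial frame $\sigma'$, and
\begin{equation}\label{eq:auglink}
A_\sigma=B_{\sigma'}.
\end{equation}

\subsection{Ordering the lines}\label{sec:order}

Fix a line $v$, and write $L/v$ for $L/\Z v$. Each vertex of $B_v$ maps to a line of $L/v$, and we call it a \emph{lift} of that line. A set of lifts is a simplex of $B_v$ exactly when it maps injectively onto a partial frame. Lifts of the form $x$ and $x\pm v$ are \emph{adjacent}; together with $v$ they form a triangle.

\begin{definition}
A set $\Omega$ of vertices of $B_v$ is \emph{ample} if the following hold.
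\begin{enumerate}
\item[(i)] Each line of $L/v$ has a lift in $\Omega$, and any two of its lifts in $\Omega$ are joined by a chain of adjacent lifts in $\Omega$.
\item[(ii)] Each triangle in $L/v$ is the image of a triangle with vertices in $\Omega$.
\end{enumerate}
We write $X^\Omega$ for the full subcomplex of a complex $X$ on its vertices in $\Omega$.
\end{definition}

The set of all vertices of $B_v$ is ample. For our other example, take a surjection $F\colon L\to\Z$. An \emph{$F$-ordering} is any well-ordering of the lines of $L$ along which $|F|$ is nondecreasing.

\begin{lemma}\label{lem:ample}
If $F(v)\neq0$, then the vertices of $B_v$ that precede $v$ in an $F$-ordering form an ample set.
\end{lemma}

\begin{proof}
Say $F(v)=R>0$. The set contains every lift with $|F|<R$ and none with $|F|>R$. On the preimages of a primitive vector of $L/v$, the function $F$ takes each value in a coset of $R\Z$ exactly once. Either two of these values lie in $[-R,R]$, both in its interior, or three do and the middle one is $0$. This gives (i). For (ii), lift $\bar x$ and $\bar y$ so that $0\leq F(x)<R$ and $-R<F(y)\leq0$. Then $|F(x+y)|<R$ as well.
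\end{proof}

We use these orderings through the standard Morse lemma. The \emph{descending link} of a vertex is the full subcomplex of its link on the earlier vertices.

\begin{lemma}\label{lem:morse}
Let $X$ be a simplicial complex with well-ordered vertices, and let $X_0$ be the full subcomplex on an initial segment. Suppose that $X_0$ lies in the star of a vertex of $X$, and that every vertex outside $X_0$ has $(d-1)$-connected descending link. Then $X$ is $d$-connected.
\end{lemma}

\begin{proof}
Homotope a map $S^j\to X$ with $0\leq j\leq d$ into a finite subcomplex whose last vertex $v$ is as early as possible. The full subcomplex $X_{\leq v}$ is obtained from $X_{<v}$ by coning off the descending link of $v$. If $v\notin X_0$, the map could therefore be pushed into $X_{<v}$, a contradiction. So it lands in $X_0$ and is null-homotopic in $X$.
\end{proof}

\subsection{Partial frames}\label{sec:frames}

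The first lemma is \cite[Theorem~4.2]{CP}, and is essentially due to Maazen.

\begin{lemma}\label{lem:frames}
If $\sigma$ is a partial frame with $m$ lines, then $B_\sigma$ is $(n-m-2)$-connected. So is $B_\sigma^\Omega$, for any $v\in\sigma$ and any ample set $\Omega$ of vertices of $B_v$.
\end{lemma}

\begin{proof}
The first assertion implies the second. Indeed, $B_\sigma$ retracts onto $B_\sigma^\Omega$ by sending each vertex outside $\Omega$ to a vertex in $\Omega$ with the same image in $L/v$.

We prove the first by downward induction on $m$, the case $m=n$ being vacuous. Extend $\sigma$ to a basis, let $F$ be the coordinate of a new basis vector $e$, and choose an $F$-ordering. The full subcomplex of $B_\sigma$ on the lines in $\ker F$ lies in the star of $e$. Any other vertex $v$ has descending link $B_{\sigma\cup\{v\}}^\Omega$, where $\Omega$ is ample by Lemma~\ref{lem:ample}. This is $(n-m-3)$-connected by induction, so Lemma~\ref{lem:morse} applies.
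\end{proof}

\begin{lemma}\label{lem:pair}
If $\sigma$ is a partial frame with $m$ lines, then the pair $(A_\sigma,B_\sigma)$ is $(n-m-1)$-connected. If $\Omega$ is an ample set of vertices of $B_v$, then $(A_v^\Omega,B_v^\Omega)$ is $(n-2)$-connected.
\end{lemma}

\begin{proof}
For each triangle $\tau$ such that $\sigma\cup\tau$ is a simplex, put $\rho=\tau\setminus\sigma$, and obtain $\sigma'$ from $\sigma\cup\tau$ by deleting a line of $\rho$. By \eqref{eq:auglink}, the complex $A_\sigma$ is built from $B_\sigma$ by attaching the contractible complexes $\rho*B_{\sigma'}$ along $\partial\rho*B_{\sigma'}$. These pieces are disjoint outside $B_\sigma$, since a simplex contains at most one triangle.

If $\rho$ has $r$ vertices, then $B_{\sigma'}$ is $(n-m-r-1)$-connected by Lemma~\ref{lem:frames}. Its $(r-1)$-fold suspension $\partial\rho*B_{\sigma'}$ is thus $(n-m-2)$-connected, and the first assertion follows. For the second, take $\sigma=\{v\}$ and argue in the same way with the pieces $\rho*B_{\sigma'}^\Omega$ for which $\rho\subset\Omega$.
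\end{proof}

\subsection{Links of vertices}\label{sec:links}

\begin{lemma}\label{lem:link}
Let $n\geq2$, and let $\Omega$ be an ample set of vertices of $B_v$. If $\BA(L/v)$ is $(n-2)$-connected, then so is $A_v^\Omega$.
\end{lemma}

\begin{proof}
Suppose that $q\colon Y\to\B(L/v)$ is a simplicial map that is injective on each simplex. Any choice of lifts in $\Omega$ of its values on vertices gives a simplicial map $Y\to B_v^\Omega$, which we call a lift of $q$. We claim that
\begin{equation}\label{eq:lifts}
\text{two lifts of $q$ that differ at finitely many vertices are homotopic in $A_v^\Omega$.}
\end{equation}
By (i), it is enough to consider lifts $f$ and $f'$ that differ at one vertex and have adjacent values there. Then $f(\rho)\cup f'(\rho)$ is a simplex of $A_v^\Omega$ for every simplex $\rho$ of $Y$, so the straight-line homotopy proves \eqref{eq:lifts}.

Fix a lift $s\colon\B(L/v)\to B_v^\Omega$ of the identity. We next extend it to a continuous map $\BA(L/v)\to A_v^\Omega$. As in Lemma~\ref{lem:pair}, this can be done separately over the star of each triangle $\tau$. By (ii), changing $s$ at the vertices of $\tau$ gives a lift $s_\tau$ that carries $\tau$ to a triangle. The map $s_\tau$ extends simplicially over the star of $\tau$. Since $s$ is homotopic to $s_\tau$ by \eqref{eq:lifts}, it extends continuously over this star.

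Now consider a map $\phi\colon S^j\to A_v^\Omega$ with $0\leq j\leq n-2$. By Lemma~\ref{lem:pair}, we may assume that it lands in a finite subcomplex $Y$ of $B_v^\Omega$. Let $q\colon Y\to\B(L/v)$ be the projection. The inclusion of $Y$ and the map $sq$ are both lifts of $q$, so $\phi\simeq sq\phi$ by \eqref{eq:lifts}. The latter map factors through $\BA(L/v)$ and is therefore null-homotopic.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}\label{sec:proofC}

We first show by induction on $n\geq1$ that $\BA(L)$ is $(n-1)$-connected. For $n=1$ it is a point. For $n\geq2$, let $F$ be the coordinate of a basis vector $e$ and choose an $F$-ordering. The full subcomplex on the lines in $\ker F$ lies in the star of $e$. Every other vertex has $(n-2)$-connected descending link, by Lemmas~\ref{lem:ample} and~\ref{lem:link}. Lemma~\ref{lem:morse} completes the induction.

Now let $n\geq2$. Every simplex lies in one with $n+1$ vertices, and none is larger, so all links have the stated dimension. It remains to show that $A_\sigma$ is $(n-m-1)$-connected when $\sigma$ has $m\geq1$ vertices.
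\begin{itemize}
\item If $m=1$, apply Lemma~\ref{lem:link} with $\Omega$ the set of all lifts.
\item If $\sigma=\{v_1,\ldots,v_m\}$ is a partial frame with $m\geq2$, then $B_\sigma$ lies in the star of the vertex $v_1+v_2$ of $A_\sigma$. Apply Lemma~\ref{lem:pair}.
\item If $\sigma$ is augmented, apply \eqref{eq:auglink} and Lemma~\ref{lem:frames}.\qed
\end{itemize}

\begin{remark}
The closing remark of \cite{CP} expresses doubt that these complexes admit a PL Morse function on their vertices. For $\BA(L)$, any $F$-ordering serves as one. It can even be replaced by an integer-valued function. Number the classes of $L/2L$ from $0$ to $2^n-1$. Give a line $v$ height $0$ if $F(v)=0$, and otherwise height $2^n|F(v)|$ plus the number of its class. The ends of an edge differ modulo $2$, so there are no horizontal edges at positive height. The descending links there are those of any $F$-ordering that refines the height.
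\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AGM} A.~Ash, P.~E.~Gunnells and M.~McConnell, Resolutions of the Steinberg module for $\GL(n)$, \emph{J. Algebra} 349 (2012), 380--390.

\bibitem{AR} A.~Ash and L.~Rudolph, The modular symbol and continued fractions in higher dimensions, \emph{Invent. Math.} 55 (1979), 241--250.

\bibitem{BS} A.~Borel and J.-P.~Serre, Corners and arithmetic groups, \emph{Comment. Math. Helv.} 48 (1973), 436--491.

\bibitem{Byk} V.~A.~Bykovskii, Generating elements of the annihilating ideal for modular symbols, \emph{Funktsional. Anal. i Prilozhen.} 37 (2003), no.~4, 27--38.

\bibitem{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko, Multiple polylogarithms and the Steinberg module, arXiv:2505.02202.

\bibitem{CP} T.~Church and A.~Putman, The codimension-one cohomology of $\SL_n\Z$, \emph{Geom. Topol.} 21 (2017), 999--1032; arXiv:1507.06306.

\bibitem{Deng} T.~Deng, Vanishing near the virtual cohomological dimension of $\SL_n(\Z)$, arXiv:2610.39960.

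\bibitem{Gunnells} P.~E.~Gunnells, Computing Hecke eigenvalues below the cohomological dimension, \emph{Experiment. Math.} 9 (2000), 351--367.

\bibitem{KMPW} A.~Kupers, J.~Miller, P.~Patzt and J.~C.~H.~Wilson, On the generalized Bykovskii presentation of Steinberg modules, arXiv:2006.10906.

\bibitem{LS} R.~Lee and R.~H.~Szczarba, On the homology and cohomology of congruence subgroups, \emph{Invent. Math.} 33 (1976), 15--53.

\bibitem{Maazen} H.~Maazen, \emph{Homology stability for the general linear group}, thesis, Utrecht, 1979.

\bibitem{Milnor} J.~Milnor, Algebraic $K$-theory and quadratic forms, \emph{Invent. Math.} 9 (1970), 318--344.

\bibitem{Quillen} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{Xu} P.~Xu, Presenting restricted Steinberg modules of general linear groups, arXiv:2607.03642.

\end{thebibliography}

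\end{document}
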